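\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\MMS}{\mathrm{MMS}}

\title{Guaranteeing AnyPrice Shares: Seven Ninths for Every Agent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The AnyPrice share (APS) is a fairness benchmark for indivisible goods that is always at least the maximin share (MMS) and is sometimes larger. For $n$ additive agents with equal entitlements, MMS approximations have reached $\frac79$, but the best APS approximation has remained $\frac{2n}{3n-1}$, which tends to $\frac23$. We prove that a $\frac79$-APS allocation always exists. This improves the known guarantee for every $n\ge3$. Our algorithm pairs goods and then fills bundles under positional restrictions. Its analysis uses a few explicit weight functions in place of an MMS partition. We show that the ratio is tight for this algorithm, and we compute $(\frac79-\varepsilon)$-APS allocations in time polynomial in the input size and $1/\varepsilon$. As a consequence, the maximin share of an additive agent is at least $\frac79$ of her AnyPrice share.
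\end{abstract}

\section{Introduction}

When indivisible goods are divided among $n$ agents, it may be impossible to give each of them $\frac1n$ of the total value. Share-based fairness therefore asks for a smaller amount that reflects the indivisibilities. The best known such amount is the \emph{maximin share} \cite{Budish}, the value of the worst bundle in an agent's best partition into $n$ bundles.

Babaioff, Ezra, and Feige \cite{BEF} proposed a benchmark based on prices. The \emph{AnyPrice share} is the value that an agent can buy with $\frac1n$ of the money, however the goods are priced. Every competitive equilibrium from equal incomes delivers it. It is never below the maximin share, and it can be strictly above it.

Neither share can always be given to all agents \cite{KPW}, so one looks for approximations. Here the two benchmarks have fared differently. For MMS, a long series of papers has raised the ratio from $\frac23$ to $\frac79$. For APS, Babaioff et al.\ proved the ratio $\frac{2n}{3n-1}$ and left the best ratio open, even for equal entitlements. To our knowledge their bound has not been improved; see \cite{AAM} for a recent account.

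The MMS guarantees do not imply the same guarantees for APS. Their proofs typically start from a partition that attains the share and lower the values until each bundle is worth exactly the share. An AnyPrice share need not be attained by any partition. This leads to the following question.

\begin{quote}\emph{Can every agent be guaranteed substantially more than two thirds of her AnyPrice share? Can the guarantee be as good as the one known for the maximin share?}\end{quote}

\paragraph{Our Contributions.}
We answer both parts positively for additive valuations and equal entitlements.
\begin{itemize}
\item \textbf{Existence of $\frac79$-APS}: Every instance has an allocation that gives each agent $\frac79$ of her AnyPrice share (Theorem~\ref{thm:main}). It follows that $\MMS_i\ge\frac79\APS_i$ (Corollary~\ref{cor:gap}).
\item \textbf{Reductions without partitions}: We show that the classical reductions for MMS remain valid for a weight formulation of APS. The same holds for a pairing step that may give away more than a full share, once a remainder is allowed to stand in for the good that was lost (Lemma~\ref{lem:valid}).
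\item \textbf{Computing $(\frac79-\varepsilon)$-APS}: Although the AnyPrice share is NP-hard to compute, such an allocation can be found in time polynomial in the input size and $1/\varepsilon$ (Theorem~\ref{thm:fptas}).
\end{itemize}

Our approach shares some features with the argument of Hosseini and Searns \cite{HS} that two thirds of the agents can receive their full MMS. They put one top good in each bundle, pair goods first, and restrict which goods may fill the other bundles. Their key accounting step views a high-value good together with its \emph{remainder}, the rest of its bundle in the agent's own partition. Once the good is gone, its remainder is free to pay for other bundles. We use similar accounting for a share that has no partition.

\paragraph{Related Work.}
The MMS ratio was raised from $\frac23$ \cite{KPW,BK} to $\frac34$ \cite{GHSSY,GT}, slightly beyond $\frac34$ \cite{AG}, then to $\frac{10}{13}$ \cite{HKSS} and $\frac79$ \cite{HZ}. It tends to $1$ as $n$ grows \cite{FG,LLTWZ}, and it is at most $\frac{20}{21}$ in general \cite{EG1}. The upper bound also applies to APS. For arbitrary entitlements, Babaioff et al.\ \cite{BEF} guarantee $\frac35$ of the APS. Ezra and Garbuz \cite{EG2} guarantee the full APS when all entitlements are small and their sum is bounded away from $1$.

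On the technical side, the closest work is that of Huang and Zhou \cite{HZ}, whose MMS algorithm also follows the reductions by completing a top good with the last good that suffices. Our rules (R1)--(R3) are the standard ones \cite{GHSSY,GT}. Analyzing an algorithm through modified values is classical in bin packing \cite{JDUGG} and also appears in \cite{HKSS}. We use none of these results as a black box.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ agents and a set $M$ of $m$ indivisible goods. Each agent $i$ has a nonnegative additive valuation $v_i$. An allocation gives the agents disjoint bundles $A_1,\dots,A_n$. Leftover goods can be added to any bundle without harm. We write $a^+=\max(a,0)$.

\begin{definition}[\textbf{Maximin Share}]
$\MMS_i$ is the maximum of $\min_j v_i(B_j)$ over all partitions $(B_1,\dots,B_n)$ of $M$.
\end{definition}

\begin{definition}[\textbf{AnyPrice Share} \cite{BEF}]
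Let $\pi$ range over nonnegative price vectors with $\pi(M)=1$. Then
\[
\APS_i=\min_{\pi}\ \max\{v_i(S): S\subseteq M,\ \pi(S)\le 1/n\}.
\]
An allocation is \emph{$\rho$-APS} if $v_i(A_i)\ge\rho\,\APS_i$ for every agent $i$.
\end{definition}

Under any prices, some bundle of a partition costs at most $\frac1n$. Hence $\APS_i\ge\MMS_i$.

\paragraph{Ordered instance.}
An instance is \emph{ordered} if the goods can be listed as $g_1,g_2,\dots$ so that $v_i(g_1)\ge v_i(g_2)\ge\cdots$ for all $i$. Sorting each agent's values turns any instance into an ordered one. This does not change her share, which depends only on the multiset of her values.

\begin{lemma}[\cite{BL,BK}]\label{lem:order}
From an allocation of the sorted instance, one can compute in polynomial time an allocation of the original instance in which every agent receives at least as much value.
\end{lemma}

We therefore consider only ordered instances.

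\paragraph{Scale invariance.}
Multiplying $v_i$ by a positive constant multiplies $\APS_i$ by that constant. To avoid fractions, we will scale one agent's values so that her share is at least $27$ and her target is $21$.

\paragraph{Tiers.}
Throughout the algorithm, $k$ is the number of remaining agents, and the remaining goods are relabeled $g_1,g_2,\dots$ in order. An index beyond the last good is given value $0$. The $j$-th \emph{tier} consists of $g_{(j-1)k+1},\dots,g_{jk}$, and its first good is its \emph{leader}.

\section{Approximating the AnyPrice Share}

This section gives the two tools that replace an MMS partition. The first turns a large share into a lower bound on weights. The second constructs weights.

\subsection{A Large Share Implies a Large Total Weight}

\begin{proposition}\label{prop:price}
Suppose that $\APS_i\ge27$. If $w:M\to\mathbb R_{\ge0}$ satisfies $w(S)\ge1$ whenever $v_i(S)\ge27$, then $w(M)\ge n$.
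\end{proposition}
\begin{proof}
Since $v_i(M)\ge27$, we have $w(M)>0$. Under the prices $w/w(M)$, agent $i$ can afford a set $S$ with $v_i(S)\ge27$. Thus $1\le w(S)\le w(M)/n$.
\end{proof}

So an algorithm cannot leave an agent behind if, for some such $w$, every assigned bundle weighs at most $1$ and the unassigned goods weigh less than the number of unserved agents. The weights may depend on the agent and on the entire run.

\subsection{Weights from Anchors}

An \emph{anchor} is a pair $(a,b)$ with $0<b\le a$. It declares that a good of value at most $a$ weighs at most $b$. We call $b$ its \emph{weight} and $a-b$ its \emph{discount}. A finite set of anchors defines
\[
f(z)=\min\Big\{z,\ \min_{(a,b)}\big(b+(z-a)^+\big)\Big\}.
\]
Both $f(z)$ and $z-f(z)$ are nondecreasing. We call $z-f(z)$ the discount of a good of value $z$.

\begin{lemma}\label{lem:anchor}
Let $0<T\le27$. Suppose that every multiset of anchors has total weight at least $T$ or total discount at most $27-T$. Then $\sum_j f(z_j)\ge T$ for all nonnegative $z_1,\dots,z_\ell$ with $\sum_jz_j\ge27$.
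\end{lemma}
\begin{proof}
For each $j$ with $f(z_j)<z_j$, choose an anchor $(a,b)$ that attains $f(z_j)$. Then $f(z_j)\ge b$ and $f(z_j)\ge z_j-(a-b)$. Hence $\sum_jf(z_j)$ is at least the total weight of the chosen anchors, and at least $27$ minus their total discount.
\end{proof}

\section{The Existence of $\frac79$-APS Allocations}\label{sec:main}

The algorithm receives a threshold $\tau_i\ge0$ for each agent. Agents with $\tau_i=0$ leave at once with nothing. Agent $i$ \emph{accepts} $S$ if $v_i(S)\ge\tau_i$, and $S$ is \emph{acceptable} if some remaining agent accepts it. To \emph{assign} $S$ is to give it to such an agent and remove both.

\paragraph{Algorithm description.}
\emph{Stage 1 (reductions and pairing).} As long as one of the following bundles exists and is acceptable, assign the first such bundle in the list:
\begin{itemize}
\item[(R1)] $\{g_1\}$;
\item[(R2)] $\{g_k,g_{k+1}\}$;
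\item[(R3)] $\{g_{2k-1},g_{2k},g_{2k+1}\}$;
\item[(P)] $\{g_1,g_h\}$, with $h>k$ as large as possible.
\end{itemize}
\emph{Stage 2 (restricted filling).} While agents remain, perform the following \emph{round}. We never return to Stage 1.
\begin{enumerate}
\item If the set of all leaders is not acceptable, stop and \emph{fail}.
\item Let the \emph{size} $t$ of the round be the least number such that the first $t$ leaders form an acceptable set.
\item Let the \emph{core} $K$ consist of the first $t-1$ leaders. There is one exception: if $t=3$ and $\{g_1,g_{2k},g_{2k+1}\}$ is acceptable, let $K=\{g_1,g_{2k}\}$.
\item Assign $K\cup\{g_h\}$, where $h>(t-1)k$ is as large as possible subject to acceptability. We call $g_h$ the \emph{completing good}.
\end{enumerate}

The guarantee for an agent does not depend on the thresholds of the others.

\begin{proposition}\label{prop:threshold}
If the algorithm fails, then every remaining agent $i$ has $\tau_i>\frac79\APS_i$.
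\end{proposition}

Taking $\tau_i=\frac79\APS_i$ for all $i$ and applying Lemma~\ref{lem:order} gives our main result.

\begin{theorem}\label{thm:main}
Every instance with additive valuations and equal entitlements has a $\frac79$-APS allocation.
\end{theorem}

We now describe the proof of Proposition~\ref{prop:threshold}; the appendix has all details. Suppose that the algorithm fails and that some remaining agent has $0<\tau_i\le\frac79\APS_i$. From now on all values are hers. We write $v$ for $v_i$ and scale it so that $\tau_i=21$ and $\APS_i\ge27$. A bundle is \emph{overfull} if its value exceeds $27$.

\paragraph{Remainders.}
Call the agent \emph{affected} if rule (P) assigns some overfull pair. In that case let
\[
y=\max v(g_h),\qquad \gamma=\min\,\big(27-v(g_1)\big),\qquad s=\gamma-6,
\]
where the maximum and minimum range over the overfull pairs assigned by (P). Every such pair loses a partner of value at most $y$. It also frees the remainder that $g_1$ needed to reach $27$, which has value at least $\gamma$. Because $h$ is maximal, an overfull pair reveals a gap in the agent's values.

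\begin{lemma}\label{lem:gap}
If the agent is affected, then $6<\gamma<y<\frac{21}2$. At the start of Stage 2, every good is worth less than $s$ or at least $y$, and every good of the first tier is worth at least $y$.
\end{lemma}

We let a remainder stand in for a lost partner. Put $\varphi(a)=\max(a,y)$ for $a\ge\gamma$, and $\varphi(a)=a$ otherwise. For a finite multiset $S$ of goods, let $u(S)$ be the maximum of $\sum_Q\varphi(v(Q))$ over all partitions of $S$ into parts $Q$. If the agent is not affected, let $u=v$. A nonnegative weight function on a set of goods is \emph{admissible} if every multiset $S$ of these goods with $u(S)\ge27$ weighs at least $1$.

\begin{lemma}\label{lem:valid}
At the start of Stage 2, every admissible weight function on the remaining goods has total weight at least $k$.
\end{lemma}

\paragraph{Restricted filling.}
It remains to exhibit admissible weights of total less than $k$. If no pair from (P) and no bundle of Stage 2 is overfull, the values themselves will do. Otherwise there is a gap in the values, and bundles completed by a good below the gap are worth little more than $21$. This lets us give small goods more weight relative to large ones. How much more depends on the size $t$ of the last round completed by a good above the gap. Table~\ref{tab:weights} lists the resulting choices.

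\begin{table}[t]\centering\small
\begin{tabular}{clcl}\toprule
Case & Situation & $T$ & Anchors\\\midrule
1 & no gap is revealed & $27$ & none\\
2 & affected, only small completing goods & $27+2s-y$ & $(y,\gamma)$\\
3a & $t=3$, $p\le\frac{15}2$ & $18$ & $(\frac{15}2,\frac92),\ (15,9)$\\[2pt]
3b & $t=3$, $\frac{15}2<p\le8$ & $15$ & $(p,\frac p2),\ (21-p,15-p)$\\[2pt]
3c & $t=3$, $p>8$ & $15$ & $(7,4),\ (q,q-4),\ (21-q,15-q)$\\[2pt]
4 & $t=4$ & $9$ & $(\beta,\frac\beta3),\ (15-\beta,9-\beta),\ (15,9-\frac{2\beta}3)$\\\bottomrule
\end{tabular}
\caption{The weight of a good $g$ is $f(v(g))/T$. Here $p$ is the value of the second leader at the start of Stage 2, and $q=\min(p,\frac{19}2)$. The number $\beta$ is the smaller of $\frac{27}4$ and the value of the second leader in the first round of size $4$.}
\label{tab:weights}
\end{table}

\begin{remark}[Tightness for the algorithm]
Take six identical agents. There are four goods of value $21$, six goods of value $9$, and tiny goods of total value $24$ that can be split into four groups of value $6$. The goods can be partitioned into six bundles of value $27$, so each share is $27$. Let all thresholds equal $\tau\in(21,27]$, and let each tiny good be worth less than $\tau-21$. The first four steps all use (P), and each pairs a $21$ with a $9$. Two agents remain, with goods of total value $42<2\tau$. Hence the algorithm cannot guarantee any ratio above $\frac79$.
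\end{remark}

Applying Theorem~\ref{thm:main} to $n$ copies of one agent yields a partition whose bundles are all worth at least $\frac79$ of her AnyPrice share.

\begin{corollary}\label{cor:gap}
For every additive valuation and every $n$, $\frac79\APS_i\le\MMS_i\le\APS_i$.
\end{corollary}

\section{Computing $(\frac79-\varepsilon)$-APS Allocations}

The algorithm runs in polynomial time once the thresholds are given. Computing the exact shares is NP-hard \cite{BEF}, but a failed run tells us whose threshold is too high.

\begin{theorem}\label{thm:fptas}
For every $\varepsilon\in(0,\frac79)$, a $(\frac79-\varepsilon)$-APS allocation can be computed in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}
\begin{proof}
If $m<n$, all shares are $0$, so assume $m\ge n$. In the ordered instance let $U_i=v_i(\{g_n,\dots,g_m\})$. Pricing each of the first $n-1$ goods at $\frac1{n-1}$ shows that $\APS_i\le U_i$. Under any prices one of the first $n$ goods is affordable, so $\APS_i\ge v_i(g_n)\ge U_i/m$.

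Start with $\tau_i=\frac79U_i$. Whenever the algorithm fails, multiply the threshold of one remaining agent by $1-\varepsilon$ and restart. By Proposition~\ref{prop:threshold}, only thresholds above $\frac79\APS_i$ are lowered. Thus $\tau_i\ge(1-\varepsilon)\frac79\APS_i$ always holds, and each threshold is lowered at most $\lceil\varepsilon^{-1}\ln m\rceil$ times. The last run succeeds, and Lemma~\ref{lem:order} completes the proof.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} does not determine the optimal APS ratio for equal entitlements, which now lies between $\frac79$ and $\frac{20}{21}$. The tight example shows that an improvement must treat overfull pairs differently. Our tiers rely on all agents having the same entitlement, and we do not obtain $\frac79$ for arbitrary entitlements. It would also be interesting to remove the $\varepsilon$ from Theorem~\ref{thm:fptas} and to find the exact constant in Corollary~\ref{cor:gap}.

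\appendix
\begin{center}\Large Appendix\end{center}

\section{Material Omitted from Section~\ref{sec:main}: Stage 1}

Our agent is never served, so $k\ge2$ whenever a bundle is assigned. When (P) is applied, she accepts neither (R1) nor (R2), and $h$ is maximal. Hence
\begin{equation}\label{eq:pair}
v(g_1)<21,\qquad v(g_h)\le v(g_{k+1})<\tfrac{21}2,\qquad v(g_1)+v(g_{h+1})<21 .
\end{equation}

\subsection{Proof of Lemma~\ref{lem:gap}}

An overfull pair has $6<27-v(g_1)<v(g_h)<\frac{21}2$. This gives $6<\gamma<y<\frac{21}2$.

Let a good of value $a<y$ remain at the start of Stage 2. At the step attaining $y$, this good comes after $g_h$. By \eqref{eq:pair}, $a<21-v(g_1)<y-6<\frac92$. At the step attaining $\gamma$, we have $v(g_h)>6>a$, so the good again comes after $g_h$. Therefore $a<21-v(g_1)=\gamma-6=s$.

Just before the step attaining $y$, all goods of the first tier are worth at least $y$. After any step, the new first tier is a subset of the old one. This proves the last claim. \qed

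\subsection{Proof of Lemma~\ref{lem:valid}}

Clearly $u\ge v$. We need two further properties of $u$. For an affected agent, call a part $Q$ \emph{boosted} if $\varphi(v(Q))>v(Q)$. A boosted part has value at least $\gamma$ and is counted as $y$.

\begin{lemma}\label{lem:u}
(a) If the agent is affected and $u(G)\ge\gamma$, then $u(G)\ge y$.
(b) If $u(G)\ge v(g)$, then replacing a copy of $g$ by the multiset $G$ does not decrease $u$.
\end{lemma}
\begin{proof}
(a) If $u(G)>v(G)$, an optimal partition of $G$ has a boosted part. Otherwise $v(G)\ge\gamma$, and $u(G)\ge\varphi(v(G))\ge y$.

(b) This is clear if $u=v$. Otherwise take an optimal partition of the multiset, and let $Q$ be the part containing the copy of $g$. If $Q$ is not boosted, replace it by $Q-g$ together with an optimal partition of $G$. If $Q$ is boosted and $v(G)\ge v(g)$, then the part $Q-g+G$ is counted as at least $y$. If $Q$ is boosted and $v(G)<v(g)\le u(G)$, then $G$ itself has a boosted part, so $u(G)\ge y$.
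\end{proof}

The next lemma replaces the usual pigeonhole argument on an MMS partition.

\begin{lemma}\label{lem:flatten}
Let $w$ be admissible on a set $X$ of goods, with $w(X)<\ell$. Let $j\in\{2,3\}$, and let $L\subseteq X$ have $(j-1)\ell$ goods. Then there is an admissible $w'$ on $X$ with $w'(X)<\ell$ and $w'(g)\le\frac1j$ for some $g\in L$.
\end{lemma}
\begin{proof}
Let $\theta=\min_{g\in L}w(g)$, so $\theta<\frac1{j-1}$. If $\theta\le\frac1j$, take $w'=w$. Otherwise put $c=j\theta-1\in(0,\frac1{j-1})$ and
\[
w'=\frac{w-c\,\mathbf 1_L}{1-(j-1)c}.
\]
The minimum of $w'$ on $L$ is exactly $\frac1j$. Moreover,
\[
w'(X)<\frac{\ell-c(j-1)\ell}{1-(j-1)c}=\ell .
\]
Let $u(S)\ge27$. If $S$ has at least $j$ members of $L$, counted with multiplicity, then $w'(S)\ge1$. If it has at most $j-1$, then $w'(S)\ge\frac{w(S)-(j-1)c}{1-(j-1)c}\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:valid}]
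We show that the statement holds throughout Stage 1. Initially it follows from Proposition~\ref{prop:price}, since $u\ge v$ and $k\le n$.

Consider a step that assigns $A$ when $k$ agents are present, and let $X$ be the set of goods left afterwards. Suppose that some admissible $w$ on $X$ has $w(X)<k-1$. We construct admissible weights on $X\cup A$ of total less than $k$, which contradicts the statement before the step.

\paragraph{Rule (R1).} Extend $w$ by giving $g_1$ weight $1$.

\paragraph{Rules (R2) and (R3).} Let $j=|A|$. Exactly $(j-1)(k-1)$ goods precede $A$. By Lemma~\ref{lem:flatten}, we may assume that one of them, $g$, has $w(g)\le\frac1j$. Give each good of $A$ the weight $w(g)$. Replacing goods of $A$ by copies of $g$ preserves weight and does not decrease $u$, by Lemma~\ref{lem:u}(b). So the extension is admissible, and $A$ weighs at most $1$.

\paragraph{Rule (P).} By Lemma~\ref{lem:flatten} with $j=2$, we may assume that one of $g_2,\dots,g_k$ weighs at most $\frac12$. Hence
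\[
\omega=\inf\{w(G): G\text{ is a multiset from }X,\ u(G)\ge v(g_h)\}\le\tfrac12 .
\]
Put $w(g_h)=\omega$ and $w(g_1)=1-\omega$, so that $A$ weighs $1$. Let $S$ be a multiset from $X\cup A$ with $u(S)\ge27$. We show that $w(S)\ge1$.

If $S$ has no copy of $g_1$, replace each copy of $g_h$ by a multiset $G$ as above whose weight is arbitrarily close to $\omega$. Lemma~\ref{lem:u}(b) and admissibility on $X$ give $w(S)\ge1$. If $S$ has at least two copies of $g_1$, then $w(S)\ge2(1-\omega)\ge1$.

Finally, let $S$ consist of one copy of $g_1$ and a remainder $R$. We claim that $u(R)\ge v(g_h)$. If $g_1$ lies in a boosted part of an optimal partition of $S$, then $u(R)\ge27-y>\frac{21}2>v(g_h)$. Otherwise $u(R)\ge27-v(g_1)$. This proves the claim if $A$ is not overfull. If $A$ is overfull, it gives $u(R)\ge\gamma$, and Lemma~\ref{lem:u}(a) yields $u(R)\ge y\ge v(g_h)$. Now $R$ either contains $g_h$ or is a multiset from $X$. In both cases $w(R)\ge\omega$, so $w(S)\ge1$.
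\end{proof}

\section{Material Omitted from Section~\ref{sec:main}: Stage 2}

\subsection{The Structure of the Rounds}

Let $x$ and $p$ be the values of the first two leaders at the start of Stage 2. No rule of Stage 1 applies at that time. Therefore $x+p<21$, $p<\frac{21}2$, and every good outside the first two tiers is worth less than $7$.

\begin{lemma}\label{lem:rounds}
\begin{itemize}
\item[(a)] After a round of size $t$, each of the first $t-1$ tiers is a subset of the corresponding old tier, and none of the first $t$ leaders has moved earlier in the common order.
\item[(b)] The sizes of the rounds are at least $3$ and nondecreasing.
\item[(c)] Throughout Stage 2, goods of the first tier have values in $[p,x]$, goods of the second tier are worth at most $p$, and all other goods are worth less than $7$.
\item[(d)] In every round, $v(K)+v(g_{h+1})<21$.
\end{itemize}
\end{lemma}
\begin{proof}
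A round removes one good from each of the first $t-1$ tiers and one later good, while $k$ drops by one. This gives (a). The first $t-1$ leaders were not acceptable before the round, so by (a) they are not acceptable after it. The first round has size at least $3$ because (R1) and (P) do not apply. This gives (b), and (c) follows from (a) and (b). If $g_{h+1}$ exists, (d) follows from the maximality of $h$. Otherwise it follows from the minimality of $t$, since $K$ is worth no more than the first $t-1$ leaders.
\end{proof}

Let $F$ be the set of leaders when the algorithm fails, so $v(F)<21$. For a function $f$ defined by anchors, write $f(S)=\sum_{g\in S}f(v(g))$.

\begin{lemma}\label{lem:contradiction}
No set of anchors and no $T\in(0,27]$ satisfy all of the following.
\begin{itemize}
\item[(i)] Every multiset of anchors has total weight at least $T$ or total discount at most $27-T$.
\item[(ii)] If the agent is affected, then $f(y)$ is at most $\gamma$ and at most the weight of every anchor.
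\item[(iii)] Every bundle $B$ assigned in Stage 2 has $f(B)\le T$, and $f(F)<T$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that all three hold. We first show that $w(g)=f(v(g))/T$ is admissible. Let $u(S)\ge27$, and take an optimal partition of $S$. Consider a boosted part $Q$. Either $f(Q)=v(Q)\ge\gamma$, or the $f$-value of some good of $Q$ is at least the weight of an anchor. So $f(Q)\ge f(y)$ by (ii). Replace each boosted part by the single number $y$, and every other good by its value. These numbers sum to at least $27$, so Lemma~\ref{lem:anchor} gives $f(S)\ge T$.

Suppose that Stage 2 starts with $k$ agents and fails with $k'\ge1$ agents. Since $f$ is nondecreasing, no good weighs more than the leader of its tier. The goods left at the end thus weigh at most $k'w(F)<k'$. By (iii), the $k-k'$ assigned bundles weigh at most $k-k'$. The total is less than $k$, which contradicts Lemma~\ref{lem:valid}.
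\end{proof}

\subsection{Proof of Proposition~\ref{prop:threshold}}

We verify (i)--(iii) for the choices in Table~\ref{tab:weights}. In every case this contradicts Lemma~\ref{lem:contradiction}.

\paragraph{Case 1: the agent is not affected and no bundle of Stage 2 is overfull.}
Take no anchors and $T=27$. Then $f(z)=z$, and all three conditions hold.

\paragraph{Case 2: the agent is affected and every completing good is worth less than $s$.}
Take the anchor $(y,\gamma)$ and $T=27+2s-y$. Since $s<\frac92$ and $y>6+s$, we have $y>2s$ and $0<T\le27$. Condition (ii) is immediate.

The anchor has weight $6+s$ and discount $y-6-s$, and $27-T=y-2s$. At most two copies have discount at most $y-2s$, because $y\le12$. Three copies have discount at most $y-2s$ if $y\le9$, and weight $18+3s\ge T$ if $y>9$. Four or more copies have weight at least $24+4s\ge T$. This proves (i).

Each bundle of Stage 2 is worth less than $21+s$, by Lemma~\ref{lem:rounds}(d), and so is $F$. Each of these sets contains a good of the first tier. By Lemma~\ref{lem:gap}, that good is worth at least $y$, so its discount is at least $y-\gamma$. The set therefore has $f$-value less than $21+s-(y-\gamma)=T$. This proves (iii).

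\paragraph{The remaining situations.}
Suppose that neither case applies. We claim that there are a number $s\in[0,1)$ and a round such that
\begin{itemize}
\item the completing good of this round is worth more than $6+s$, and
\item every good left after this round is worth at most $s$ or more than $6+s$.
\end{itemize}
If the agent is affected, keep $s=\gamma-6$. By Lemma~\ref{lem:gap}, some completing good is worth at least $y>6+s$. Completing goods are worth less than $7$, so $y<7$ and $s<1$. If the agent is not affected, take a round with an overfull bundle and let $s=v(g_{h+1})$. Lemma~\ref{lem:rounds}(d) gives $v(K)<21-s$, so $6+s<v(g_h)<7$. This proves the claim.

Call a good \emph{large} if it is worth more than $6+s$. Let $r$ be the last round whose completing good is large, and let $t$ be its size. In round $r$ all goods of the first $t-1$ tiers are large. The core has $t-1$ large goods and value less than $21$, so $t\in\{3,4\}$. Also $p>6$, and hence $x<15$.

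Call the bundles assigned after round $r$, together with $F$, the \emph{late sets}. Each late set is worth less than $21+s$. By Lemma~\ref{lem:rounds}(a,b), it contains a large good from each of the first $t-1$ tiers, and its good from the first tier is worth at least $p$. To prove (iii), it therefore suffices to check two things:
\begin{itemize}
\item[(A)] every bundle assigned up to and including round $r$ has $f$-value at most $T$;
\item[(B)] the $t-1$ large goods just named have total discount at least $21+s-T$.
\end{itemize}
For (B), recall that a good worth at least $a$ has discount at least $a-f(a)$.

\paragraph{Case 3: $t=3$.}
By Lemma~\ref{lem:rounds}(b,c), every bundle up to round $r$ has three goods, worth at most $x$, $p$, and $7$, respectively. So (A) follows from $f(x)+f(p)+f(7)\le T$. In each subcase the lightest anchor $(a,b)$ has $a\ge7$ and $b\le\frac92$. For an affected agent we have $y<7$ and $\gamma>6$, so (ii) holds.

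\emph{Case 3a: $p\le\frac{15}2$.} Take $T=18$ and the anchors $(\frac{15}2,\frac92)$ and $(15,9)$. The second anchor is the sum of two copies of the first, so it suffices to check (i) for the first. At most three copies have discount at most $9=27-T$, and four copies have weight $18$.

For (A), $f(x)+f(p)+f(7)\le9+\frac92+\frac92=18$. For (B), each of the two large goods has discount at least $6+s-\frac92$, for a total of at least $3+s$.

\emph{Case 3b: $\frac{15}2<p\le8$.} Take $T=15$ and the anchors $(p,\frac p2)$ and $(21-p,15-p)$, with discounts $\frac p2\le4$ and $6$. Consider a multiset with discount greater than $12$. If it uses only the first anchor, it has at least four members and weight at least $2p>15$. Otherwise it contains the second anchor and at least two more members, so its weight is at least $(15-p)+\frac p2+\frac p2=15$. This proves (i).

For (A), $f(x)+f(p)+f(7)\le(15-p)+\frac p2+\frac p2=15$. For (B), the two discounts are at least $\frac p2$ and $6+s-\frac p2$, for a total of $6+s$.

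\emph{Case 3c: $p>8$.} Let $q=\min(p,\frac{19}2)$. Take $T=15$ and the anchors $(7,4)$, $(q,q-4)$, and $(21-q,15-q)$. Their discounts are $3$, $4$, and $6$, and their weights satisfy $4\le q-4\le15-q$. Four anchors have weight at least $16$. A multiset of at most three anchors with discount greater than $12$ has exactly three members. One of them is the third anchor, and the other two are not both the first. Its weight is thus at least $(15-q)+(q-4)+4=15$. This proves (i).

We have $f(p)\le q-4$. This is clear if $p=q$. Otherwise $q=\frac{19}2$ and $p<21-q$, so $f(p)\le15-q=q-4$. Since $x<21-q$, we get $f(x)+f(p)+f(7)\le(15-q)+(q-4)+4=15$, which is (A). For (B), the good from the first tier is worth at least $q$ and has discount at least $4$. The other has discount at least $6+s-4$. The total is at least $6+s$.

\paragraph{Case 4: $t=4$.}
Let $z_1\ge z_2\ge z_3$ be the values of the first three leaders in the first round of size $4$. By Lemma~\ref{lem:rounds}(a), these goods are large, as they precede or equal the corresponding leaders of round $r$. Their sum is less than $21$, so $z_1<15-z_2$. Let $\beta=\min(z_2,\frac{27}4)$, so that $6<\beta\le\frac{27}4$. Take $T=9$ and the anchors
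\[
(\beta,\tfrac\beta3),\qquad(15-\beta,\,9-\beta),\qquad(15,\,9-\tfrac{2\beta}3).
\]

The third anchor is the sum of the first two, so it suffices to check (i) for those two. Their discounts are $\frac{2\beta}3\le\frac92$ and $6$, their weights satisfy $2<\frac\beta3\le9-\beta$, and $27-T=18$. At most three anchors have discount at most $18$, and so do four copies of the first. Four anchors that include the second have weight at least $(9-\beta)+3\cdot\frac\beta3=9$. Five or more anchors have weight greater than $10$. This proves (i).

The anchors give the bounds
\begin{equation}\label{eq:four}
f(z_2)\le\tfrac\beta3,\qquad f(z_1)\le9-\beta,\qquad f(9)\le3,\qquad f(15)\le9-\tfrac{2\beta}3 .
\end{equation}
The first is clear if $\beta=z_2$. Otherwise $\beta=\frac{27}4$ and $z_2\le z_1<15-\beta$, so $f(z_2)\le9-\beta=\frac\beta3$. The other three follow directly from the second and third anchors. For an affected agent, large goods are worth at least $y$. Hence $f(y)\le f(z_2)\le\frac\beta3<\gamma$, which is (ii).

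For (A), there are three kinds of bundles up to round $r$.
\begin{itemize}
\item \emph{Size $4$.} The first good is worth at most $z_1$ and the other three at most $z_2$. By \eqref{eq:four}, the $f$-value is at most $(9-\beta)+3\cdot\frac\beta3=9$.
\item \emph{Size $3$, with the exceptional core $\{g_1,g_{2k}\}$.} The good $g_{2k}$ is last in the second tier. That tier still contains the good that later leads it with value $z_2$. So $g_{2k}$ and the completing good are worth at most $z_2$. Since $v(g_1)<15$, the $f$-value is at most $(9-\frac{2\beta}3)+2\cdot\frac\beta3=9$.
\item \emph{Size $3$, without the exception.} Our agent does not accept $\{g_1,g_{2k},g_{2k+1}\}$. By Lemma~\ref{lem:rounds}(a), $v(g_{2k})\ge v(g_{2k+1})\ge z_3>6$. Hence $v(g_1)<9$, and the $f$-value is at most $3f(9)\le9$.
\end{itemize}

For (B), the good from the first tier is worth at least $p\ge z_2\ge\beta$, so its discount is at least $\frac{2\beta}3$. Since $6+s<z_2$, we have $f(6+s)\le\frac\beta3$. Each of the other two large goods therefore has discount at least $6+s-\frac\beta3$. The total is at least $12+2s\ge21+s-T$.

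\medskip
Every case contradicts Lemma~\ref{lem:contradiction}. Hence no agent with $\tau_i\le\frac79\APS_i$ remains when the algorithm fails. \qed

\end{document}
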